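# SUPER-BROWNIAN MOTION CONDITIONED TO AVOID POISSONIAN OBSTACLES: SURVIVAL ASYMPTOTICS, CONFINEMENT AND SCALING LIMIT

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a critical super-Brownian motion in $\mathbb R^d$, $d\ge2$, conditioned to live until time $t$ without touching a Poissonian cloud of hard obstacles. We find the exact logarithmic asymptotics of the annealed probability of this event, and those of the quenched probability when the obstacles are not too dense. Under the annealed conditioning, the entire range is asymptotically a ball with radius of order $t^{1/(d+2)}$, and the rescaled process converges to super-Brownian motion conditioned to live forever in a ball with a random centre. The constants differ from those of a single Brownian motion: the Dirichlet Laplacian of a domain $D$ is replaced by $-\frac12\Delta+V_D$, where $V_D$ is the maximal solution of $\Delta V=V^2$ in $D$. Our main analytic tool is a quantitative Faber–Krahn inequality for this operator.

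## 1 Introduction

### 1.1 Superprocesses and trapping problems

This article describes how a critical branching population manages to live for a long time without meeting any of a cloud of random obstacles. Let $d\ge2$, $\nu>0$ and $a>0$. We also allow $a=0$ when $d\le3$, since super-Brownian motion then hits points. The obstacle set is
$$\Gamma=\bigcup_{y\in\mathcal P}\overline B(y,a),$$
where $\mathcal P$ is a Poisson point process of intensity $\nu$ under $\mathbf P$. Let $X$ be an independent super-Brownian motion with branching mechanism $u\mapsto u^2$. We mostly work under its canonical measure $\mathbb N_x$, which describes the progeny of one ancestor located at $x$. Write $\mathcal R_t$ for the closure of $\bigcup_{0<s\le t}\operatorname{supp}X_s$. The event of interest is
$$A_t=\{X_t\ne0,\ \mathcal R_t\cap\Gamma=\emptyset\}.$$

One can study $\mathbb N_0(A_t)$ for a fixed environment (the quenched problem), or average it over $\Gamma$ (the annealed problem). Averaging brings in the super-Brownian sausage $S_t=\mathcal R_t+\overline B(0,a)$:
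$$z_t:=\mathbf E[\mathbb N_0(A_t)]=\mathbb N_0\big[e^{-\nu|S_t|};X_t\neq0\big].\tag{1}$$

Consider first a single Brownian motion. Let $\omega_d$ be the volume of the unit ball $\mathbb B$, and $\lambda_d$ the principal Dirichlet eigenvalue of $-\frac12\Delta$ in $\mathbb B$. Emptying a ball of radius $\rho$ and keeping the path inside it has probability about $\exp(-\nu\omega_d\rho^d-\lambda_dt/\rho^2)$. Donsker and Varadhan [DV] proved that the best $\rho$ gives the annealed asymptotics. The conditioned path is indeed confined in such a ball. This is due to Sznitman [S1] and Bolthausen [Bo] in the plane, and to Povel [Po] for $d\ge3$; see also [DFSX]. The quenched asymptotics are due to Sznitman [S2].

For the superprocess, it is not enough to keep one ancestral line in a domain $D$. Subtrees branch off this line, and one that leaves $D$ is born at rate
$$V_D(x):=2\,\mathbb N_x(\mathcal R\not\subset D),\qquad \mathcal R=\mathcal R_\infty,$$
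when the line is at $x$. In a ball of radius $\rho$ this rate is of order $\rho^{-2}$, like the Dirichlet eigenvalue. The relevant quantity should therefore be
$$\Lambda(D):=\inf\Big\{\int\tfrac12|\nabla f|^2+V_Df^2:\ f\in C_c^\infty(D),\ \|f\|_2=1\Big\},\tag{2}$$
where the potential depends on the domain through a nonlinear equation. We prove that balls minimize $\Lambda$ at fixed volume, that they give the cost of $A_t$, and that no branch of the conditioned population strays from the optimal ball.

Our starting point is the work of Véber [Ve]. She showed that when the obstacles shrink and kill only the particles touching them, they act on bounded time intervals as a deterministic killing rate. Weak soft obstacles are treated in [LGV]. The quantity (1), for obstacles of fixed size, was introduced by Engländer [En] in the supercritical case, and related problems for branching Brownian motion appear in [EH] and [OCE]. For a homogeneous cloud in dimension $d\geq2$, the supercritical decay is exponential, at the rate needed to suppress the growth of the population. This rate vanishes at criticality. To our knowledge, neither the constant in $\log z_t$ nor the behaviour of the conditioned process was known in the critical case.

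Several of our tools are classical. The symmetrization follows Talenti [Ta], in the form used for absorption equations by Díaz [Di]. Stability combines an idea of Hansen and Nadirashvili [HN] with the isoperimetric inequality of [FMP]. As in [S1] and [Po], confinement is proved by comparing the cost of an excursion with the principal eigenvalue of the environment. We do not need the enlargement of obstacles, because a single obstacle forces $V_D$ to be large pointwise in its neighbourhood.

### 1.2 Statement of the main results

We use the following notation.

- $U=V_{\mathbb B}$ and $\Lambda_d=\Lambda(\mathbb B)$. The function $\Psi$ is the positive, radial ground state of $-\frac12\Delta+U$ in $\mathbb B$, with $\int\Psi=1$ and $\Psi=0$ outside $\mathbb B$. Note that $\Lambda_d>\lambda_d$.
- $\mathbb Q_t$ is the annealed conditional law of $X$, that is, $\mathbb Q_t[G]=z_t^{-1}\mathbb N_0[Ge^{-\nu|S_t|};X_t\ne0]$.
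- $X^{(r)}_s(\cdot)=r^{-2}X_{r^2s}(r\,\cdot)$. This scaling maps $\mathbb N_x$ to $r^{-2}\mathbb N_{x/r}$.
- $\mathbb P_\mu$ is the law of super-Brownian motion started from $\mu$. Under $\mathbb P_\mu$, $X$ is the sum of a Poisson family of clusters with intensity $\int\mu(dx)\mathbb N_x$.
- $\xi$ is a Brownian motion, started from $x$ under $\mathrm P_x$.
- $c$ and $C$ are positive constants which may depend on $d$, $a$, $\nu$.

The function $F(\rho)=\nu\omega_d\rho^d+\Lambda_dt\rho^{-2}$ is minimal at
$$r_t=\Big(\frac{2\Lambda_d\,t}{d\nu\omega_d}\Big)^{1/(d+2)},\qquad\text{and}\qquad F(r_t)=\frac{d+2}{2}\,\nu\omega_dr_t^d.$$

The limiting process is an immortal particle system in the sense of Evans [Ev]. Let $Z$ have density $\Psi$. Given $Z$, let $\zeta$ be the diffusion started from $0$ with generator $\frac12\Delta+\nabla\log\Psi(\cdot-Z)\cdot\nabla$. Given $\zeta$, let $(s_i,X^i)$ be a Poisson family with intensity $2\,ds\,\mathbb N_{\zeta_s}(dX;\mathcal R\subset B(Z,1))$. Set $X^*_s=\sum_{s_i<s}X^i_{s-s_i}$.

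**Theorem 1.** *As $t\to\infty$, the following hold.*

*(i) (Survival.)*
$$\log z_t=-\frac{d+2}{2}(\nu\omega_d)^{\frac2{d+2}}\Big(\frac{2\Lambda_d}{d}\Big)^{\frac d{d+2}}t^{\frac d{d+2}}+O\big(r_t^{d-1/2}\big).$$

*(ii) (Confinement.) There is $\chi=\chi(d)>0$ such that, with $\mathbb Q_t$-probability at least $1-\exp(-t^\chi)$, some point $x$ satisfies*
$$\mathcal R_t\subset B\big(x,(1+t^{-\chi})r_t\big)\qquad\text{and}\qquad|B(x,r_t)\setminus S_t|\le t^{-\chi}r_t^d.$$

*(iii) (Scaling limit.) Under $\mathbb Q_t$,*
$$\big(r_t^{-1}\mathcal R_t,\ X^{(r_t)}\big)\ \xrightarrow{(d)}\ \big(\overline B(Z,1),\ X^*\big),$$
*for the Hausdorff metric and locally uniform convergence of measure-valued paths. For every $T$, the law of $(X^{(r_t)}_s)_{s\le T}$ converges in total variation.*

Let $p_c$ be the critical parameter of site percolation on $\mathbb Z^d$.

**Theorem 2.** *Assume that $e^{-\nu(2a)^d}>p_c$. Then $\mathbf P$-a.s. on the event that $0$ lies in an unbounded component of $\Gamma^c$,*
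$$\lim_{t\to\infty}\frac{(\log t)^{2/d}}{t}\log\mathbb N_0(A_t)=-\Lambda_d\Big(\frac{\nu\omega_d}{d}\Big)^{2/d}.$$
*The upper bound holds $\mathbf P$-a.s. for all values of $\nu$ and $a$.*

The assumption is void when $a=0$. It serves only to provide short paths to distant clearings, and we have not extended the lower bound to the whole percolating phase of $\Gamma^c$.

**Corollary 1.** *For every nonzero finite measure $\mu$ with compact support, Theorem 1(i) holds with $\mathbf E[\mathbb P_\mu(A_t)]$ in place of $z_t$. Theorem 2 holds with $\mathbb P_{\delta_0}$ in place of $\mathbb N_0$.*

Section 2 contains the Faber–Krahn inequality. In Section 3 we deduce the annealed asymptotics and identify the environments that contribute to them. Sections 4 and 5 establish confinement and convergence in each of these environments. The proofs are completed in Section 6.

## 2 Some estimates for the operator $-\frac12\Delta+V_D$

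For an open set $D$, the function $V_D$ is the maximal nonnegative solution of $\Delta V=V^2$ in $D$ (see [Dy] and [LG, Chapters V–VI]). It is infinite outside $D$ and decreases when $D$ increases. From its definition and scaling,
$$V_{D\cap D'}\le V_D+V_{D'},\qquad V_{\rho D}(\rho x)=\rho^{-2}V_D(x),\qquad V_D(x)\le C\operatorname{dist}(x,D^c)^{-2}.\tag{3}$$
The function $U$ is radial and subharmonic, hence increasing in $|x|$. Comparison with a half-space gives $U(x)\ge6(1-|x|)^{-2}$. By (3) and Hardy's inequality, the form domain of $-\frac12\Delta+U$ is $H^1_0(\mathbb B)$.

Call a bounded open set $D$ *admissible* if $V_D$ tends to infinity at $\partial D$. A cube from which finitely many closed balls have been removed is admissible, and so is one from which finitely many points have been removed if $d\le3$.

The function $c|x|^{-d}$ satisfies $\Delta V\ge V^2$ on $\{|x|\ge1\}$ when $c\le2d$. Since $\overline B(y,a)$ is hit with positive measure, the maximum principle gives
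$$V_D(x)\ge c\,(1+|x-y|)^{-d}\qquad\text{whenever }D\cap\overline B(y,a)=\emptyset.\tag{4}$$

For a Borel set $\Omega$ of volume $\omega_d\rho^d$, let $\mathcal A(\Omega)=\inf_x|\Omega\triangle B(x,\rho)|/|\Omega|\in[0,2]$ be its asymmetry.

**Proposition 1.** *There are $c,C>0$, depending only on $d$, with the following property. Let $D$ be admissible, let $M>0$, and let $\Omega$ be a Borel set of volume $\omega_d\rho^d$ that contains $\{V_D<M\}$. If $\rho\sqrt M\ge C$, then $\inf V_D\ge c\rho^{-2}$ and*
$$\rho^2\Lambda(D)\ \ge\ \Lambda_d+c\,\mathcal A(\Omega)^3-\frac{C}{\rho\sqrt M}.\tag{5}$$

**Remark 1.** Taking $\Omega=D$ and $M\to\infty$ shows that balls minimize $\Lambda$ among admissible sets of given volume. Keeping $M$ finite will let us replace the complement of the obstacles by a coarse-grained set.

**Proof of Proposition 1:** By scaling, we take $\rho=1$. Write $V=V_D$ and $\mathcal A=\mathcal A(\Omega)$. We view radial functions as functions of $y=|x|$, and set $B_y=B(0,y)$ and $\sigma(y)=d\omega_dy^{d-1}$.

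Let $V_*$ be the radially increasing rearrangement of $V\wedge M$. Since $D$ is admissible, $V\wedge M$ is Lipschitz, and therefore so is $V_*$. Moreover $V_*(y)=M$ for $y\ge1$. We use the following lemma, proved at the end of the section.

**Lemma 1.** *There is $c_0=c_0(d)>0$ such that, with $\delta(y)=c_0\mathcal A^2\,\mathbb I_{\{y\ge1-\mathcal A/(4d)\}}$,*
$$(1+\delta(y))\,\sigma(y)\,V_*'(y)\le\int_{B_y}V_*^2\qquad\text{for a.e. }y\in(0,1).\tag{6}$$

We construct a function satisfying the reverse inequality. Let $\theta(y)=\int_0^y(1+\delta)^{-1/2}$. This function is concave, and $\theta(1)=1-\gamma$ with $c\mathcal A^3\le\gamma\le\frac14$. Set
$$\eta=C_1M^{-1/2},\qquad k=\frac{1-\eta}{1-\gamma},\qquad g(y)=k^2\,U(k\theta(y))\quad(0\le y\le1).$$
By (3), we can fix $C_1$ so that $g(1)=k^2U(1-\eta)\le M$. Our assumption on $M$ lets us take $\eta$ as small as we wish.

The function $k^2U(k\,\cdot)$ solves $\Delta V=V^2$. Integrating this equation over $B_{\theta(y)}$ and changing variables gives
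$$(1+\delta(y))\sigma(y)g'(y)=\int_0^y\frac{j(y)}{j(v)}\,\sigma(v)g(v)^2\,dv,\qquad j(y):=(1+\delta(y))^{1/2}\Big(\frac y{\theta(y)}\Big)^{d-1}.$$
As $j$ is nondecreasing, the right-hand side is at least $\int_{B_y}g^2$. Together with (6), this yields
$$(1+\delta)\,\sigma\,(V_*-g)'\le Y\quad\text{a.e.},\qquad\text{where }Y(y)=\int_{B_y}(V_*^2-g^2).$$

We claim that $Y\ge0$ on $[0,1]$. Suppose that $Y$ has a negative minimum at $y_1>0$. Then $V_*(y_1)\ge g(y_1)$, either because $Y'(y_1)=0$ or because $y_1=1$. Just to the left of $y_1$ we have $Y<0$, so $V_*-g$ is strictly decreasing there, and hence positive. Thus $Y'>0$ just to the left of $y_1$, which contradicts minimality.

Letting $y\to0$ in the claim gives $\inf V\ge V_*(0)\ge g(0)\ge c$. This is the first assertion.

Since $(V_*+g)^{-1}$ is nonincreasing, an integration by parts also gives
$$\int_{B_y}(V_*-g)=\int_0^y\frac{dY}{V_*+g}\ge0\qquad(y\le1).$$
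Define $W(y)=U\big((1-\eta)(y\wedge1)\big)$. Concavity gives $\theta(y)\ge y\theta(1)$, so $g\ge k^2W$ on $[0,1]$. For $y\ge1$ we have $V_*=M\ge k^2W$. Therefore
$$\int_{B_y}V_*\ge k^2\int_{B_y}W\qquad\text{for all }y>0.\tag{7}$$

Let $f\in C_c^\infty(D)$ with $\|f\|_2=1$, and let $f^*$ be the radially decreasing rearrangement of $|f|$. The function $(f^*)^2$ is a superposition of indicators of centred balls. The Hardy–Littlewood inequality and (7) thus give
$$\int Vf^2\ge\int V_*(f^*)^2\ge k^2\int W(f^*)^2.$$
We now use the Pólya–Szegő inequality and the bounds $k^2\ge(1-\eta)^2(1+2\gamma)$ and $W\ge U(0)$:
$$\int\tfrac12|\nabla f|^2+Vf^2\ \ge\ (1-\eta)^2\Big(\int\tfrac12|\nabla f^*|^2+W(f^*)^2\ +\ 2\gamma U(0)\Big).$$
The inequality (5) follows from this and from the next bound, which is proved in the Appendix: for small $\eta$,
$$\int\tfrac12|\nabla f|^2+Wf^2\ge(\Lambda_d-C\eta)\|f\|_2^2\qquad\text{for all }f\in H^1(\mathbb R^d).\tag{8}$$
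$\Box$

**Proof of Lemma 1:** Since $\Delta V=V^2>0$ in $D$, the gradient of $V$ vanishes only on a null set. For $s<M$, the set $E_s=\{V<s\}$ is contained in $\Omega$ and relatively compact in $D$. Put $m(s)=|E_s|$. For a.e. $s<M$, the coarea formula, the Cauchy–Schwarz inequality and the divergence theorem give
$$\operatorname{Per}(E_s)^2\le\int_{\{V=s\}}\frac1{|\nabla V|}\int_{\{V=s\}}|\nabla V|=m'(s)\int_{E_s}V^2.$$
The derivative $V_*'$ vanishes a.e. on the preimage of a null set, and (6) is trivial wherever it vanishes. We may therefore assume that the last display holds at $s=V_*(y)<M$. Then $m(s)=\omega_dy^d$, $m'(s)V_*'(y)=\sigma(y)$ and $\int_{E_s}V^2=\int_{B_y}V_*^2$.

It remains to show that $\operatorname{Per}(E_s)^2\ge(1+\delta(y))\sigma(y)^2$. By [FMP], $\operatorname{Per}(E_s)\ge\sigma(y)(1+c\mathcal A(E_s)^2)$. For every $x$,
$$|E_s\triangle B(x,y)|\ge|\Omega\triangle B(x,1)|-2\omega_d(1-y^d)\ge\omega_d\big(\mathcal A-2d(1-y)\big).$$
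Hence $\mathcal A(E_s)\ge\mathcal A/2$ when $y\ge1-\mathcal A/(4d)$, which concludes the proof. $\Box$

## 3 Annealed survival probability and good environments

We need three standard facts. First, $\mathbb N_x(X_s\ne0)=1/s$ and $\mathbb N_x[1-e^{-\theta\langle X_s,1\rangle}]=\theta/(1+\theta s)$. Second, by [DIP, Theorem 3.3],
$$\mathbb N_x\big(\mathcal R_s\not\subset B(x,h)\big)\le Ce^{-h^2/(4s)}\qquad(s\ge1,\ h\ge3\sqrt s).\tag{9}$$

The third is the Palm formula [DP, Chapter 4]. Under $\mathrm P_x$, given the *spine* $(\xi_s)_{s\le t}$, let $(s_i,X^i)$ be a Poisson family of *subtrees* with intensity $2\,ds\,\mathbb N_{\xi_s}(dX)$ on $[0,t]$. Put $\widehat X_s=\sum_{s_i<s}X^i_{s-s_i}$. Then for $f,G\ge0$,
$$\mathbb N_x[\langle X_t,f\rangle\,G(X)]=\mathrm E_x[f(\xi_t)\,G(\widehat X)].$$
The range $\widehat{\mathcal R}_t$ of $\widehat X$ up to time $t$ is the union of $\xi[0,t]$ and of the sets $\mathcal R_{t-s_i}(X^i)$.

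Fix a nonempty admissible set $D$, and write $V=V_D$ and $\lambda=\Lambda(D)$. The Feynman–Kac semigroup
$$T_sf(x)=\mathrm E_x\Big[f(\xi_s)e^{-\int_0^sV(\xi_v)dv};\ \xi[0,s]\subset D\Big]$$
is symmetric and compact on $L^2(D)$, with norm $e^{-\lambda s}$. Let $\psi\ge0$ be a ground state with $\|\psi\|_2=1$. Set
$$A_s^D=\{X_s\ne0,\ \mathcal R_s\subset D\},\qquad w_s(x)=\mathbb N_x(A_s^D),\qquad u_s(x)=\mathbb N_x(\mathcal R_s\not\subset D).$$
Since $\mathcal R=\mathcal R_s$ on $\{X_s=0\}$, we have in $D$
$$0\le V-2u_s\le2w_s\le2/s.\tag{10}$$
The Palm formula gives
$$w_t(x)=\mathrm E_x\big[\langle\widehat X_t,1\rangle^{-1};\ \widehat{\mathcal R}_t\subset D\big].\tag{11}$$

**Lemma 2.** *For $t\ge2$ and $s\ge1$,*
$$(2t)^{-1}T_t1\le w_t\le t^2\,T_{t-1}1,\qquad\|T_s1\|_\infty\le C|D|^{1/2}e^{-\lambda(s-1)},\qquad\|\psi\|_1\ge ce^{-\lambda}.$$
*Consequently $c\,t^{-1}e^{-\lambda(t+2)}\le\|w_t\|_1\le t^2|D|\,e^{-\lambda(t-1)}$.*

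The proof is given at the end of the section. We now turn to the random environment, and write $r=r_t$, so that $t$ is of order $r^{d+2}$. Let
$$\mathcal C_t=(-t^2,t^2)^d,\qquad D_t=\mathcal C_t\setminus\Gamma.$$
It is convenient to average over the position of the ancestor. Let $\overline{\mathbb Q}_t$ be the probability measure on triples $(\Gamma,x,X)$ proportional to
$$\mathbf P(d\Gamma)\,dx\,\mathbb N_x(dX;A_t^{D_t}).$$

Let $0\le G\le1$ be a functional of $X$, and let $G_x$ be its value at $X$ translated by $-x$. By stationarity, $\mathbf E\,\mathbb N_x[G_x;A_t^{D_t}]\le z_t\mathbb Q_t[G]$. By (9), the difference is at most $Ce^{-t/4}$ when $x\in\mathcal C_t$ is at distance at least $t$ from $\partial\mathcal C_t$. Hence
$$\bar z_t\,\overline{\mathbb Q}_t[G_x]\le z_t\,\mathbb Q_t[G]\le(1+C/t)\,\bar z_t\,\overline{\mathbb Q}_t[G_x]+Ce^{-t/4},\qquad\bar z_t:=\frac{\mathbf E\|w_t\|_1}{|\mathcal C_t|},\tag{12}$$
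where $w_t$ refers to $D_t$.

**Definition 1 (Good domains).** Set $\alpha=1/(7d)$, $h=r^{1-\alpha/2}$ and $M_*=r^{2\alpha-2}$. An admissible set $D\subset\mathcal C_t$ is *good, with centre $x_0$,* if
$$\Lambda(D)\le(1+r^{-1/7})\Lambda_dr^{-2}\qquad\text{and}\qquad V_D(x)\ge M_*\ \text{ whenever }|x-x_0|\ge r+h.$$

**Proposition 2.** *Theorem 1(i) holds, uniformly for $\nu$ in compact subsets of $(0,\infty)$. Moreover, for large $t$,*
$$\overline{\mathbb Q}_t(D_t\text{ is not good})\le\exp(-c\,r^{d-1/2}).$$

**Proof of Proposition 2:** All constants below are locally uniform in $\nu$. If $B(0,r+a)$ contains no point of $\mathcal P$, then $\Lambda(D_t)\le\Lambda_dr^{-2}$. Lemma 2 therefore gives
$$\bar z_t\ge\exp\big(-F(r)-Cr^{d-1}\big).\tag{13}$$

For the upper bound, partition $\mathbb R^d$ into cubes of side $\ell\ge1$. Suppose that $N$ of them meet an open cube $\mathcal C$, and let $\Omega$ be the union of those among them that contain no point of $\mathcal P$. By (4) and a union bound, if $\log N\le\nu\ell^d$,
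$$\{V_{\mathcal C\setminus\Gamma}<c\,\ell^{-d}\}\subset\Omega,\qquad\mathbf P(|\Omega|\ge v)\le\exp\big(-(\nu-\ell^{-d}\log N)\,v\big).\tag{14}$$

We take $\mathcal C=\mathcal C_t$ and $\ell^d=r^{2/3}$, so that $\log N\le C\log t$, and we put $M=c\,r^{-2/3}$. Define $\rho$ by $|\Omega|=\omega_d\rho^d$. It takes at most $N+1$ values. We split $\mathbf E[e^{-(t-1)\Lambda(D_t)}]$ according to the value of $\rho$.

Let $L$ be a large constant. The event $\{\rho\ge Lr\}$ has probability at most $e^{-2F(r)}$, by (14). On $\{\rho\le r/L\}$, we apply Proposition 1 to a superset of $\Omega$ of volume $\omega_d(r/L)^d$, and get $(t-1)\Lambda(D_t)\ge2F(r)$. For $y\in[r/L,Lr]$ and $b\in[0,2]$, (5) and (14) give
$$\mathbf E\big[e^{-(t-1)\Lambda(D_t)};\ \rho=y,\ \mathcal A(\Omega)\ge b\big]\le\exp\big(-F(y)-cb^3r^d+Cr^{d-2/3}\log t\big).\tag{15}$$
Take $b=0$ and sum over $y$. With Lemma 2, (12) and (13), this proves Theorem 1(i). It also shows that $z_t/\bar z_t=1+O(1/t)$.

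Next, consider the event
$$E=\big\{|\rho-r|\le r^{5/6},\quad\mathcal A(\Omega)\le r^{-1/6},\quad\Lambda(D_t)\le(1+r^{-1/7})\Lambda_dr^{-2}\big\}.$$
We have $F(y)\ge F(r)+cr^{d-2}(y-r)^2$ on $[r/L,Lr]$. By (15), the environments that violate one of the first two conditions contribute at most $\exp(-F(r)-cr^{d-1/2})$ to $\mathbf E[e^{-(t-1)\Lambda(D_t)}]$. By (14), those that violate only the third contribute at most $\exp(-F(r)+Cr^{d-1/6}-cr^{d-1/7})$. Lemma 2 and (13) then give $\overline{\mathbb Q}_t(E^c)\le\exp(-cr^{d-1/2})$.

It remains to check that $D_t$ is good on $E$. On this event there is a point $x_0$, depending only on $\Omega$, such that $|\Omega\setminus B(x_0,r)|\le Cr^{d-1/6}$. The set $D'=D_t\setminus\overline B(x_0,r)$ is admissible, and $\{V_{D'}<M\}\subset\Omega\setminus B(x_0,r)$. The first assertion of Proposition 1, applied to a superset of volume $Cr^{d-1/6}$, gives $V_{D'}\ge cr^{-2+1/(3d)}$ everywhere. If $|x-x_0|\ge r+h$, then by (3),
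$$V_{D_t}(x)\ge V_{D'}(x)-Ch^{-2}\ge M_*$$
for large $t$, because $2\alpha<1/(3d)$. $\Box$

**Proof of Lemma 2:** We use (11). Let $Y'$ be the mass at time $t$ of the subtrees born after $t-1$. It is independent of the spine and of the earlier subtrees. Its Laplace transform is $(1+\theta)^{-2}$, so $\mathrm E[1/Y']=1$. Given the spine, the earlier subtrees stay in $D$ until time $t$ with probability
$$\exp\Big(-2\int_0^{t-1}u_{t-s}(\xi_s)\,ds\Big)\le t^2\exp\Big(-\int_0^{t-1}V(\xi_s)\,ds\Big),\tag{16}$$
by (10). This proves the upper bound on $w_t$.

The spine and the full ranges of all subtrees lie in $D$ with probability $T_t1(x)$. Conditioning on this event only thins the Poisson family, so the conditional mean of $\langle\widehat X_t,1\rangle$ is at most $2t$. Jensen's inequality gives the lower bound on $w_t$.

The heat kernel bound gives $\|T_1f\|_\infty\le C\|f\|_2$. This yields the estimate on $T_s1$, as well as $\|\psi\|_\infty\le Ce^\lambda$. We then use $1\le\|\psi\|_\infty\|\psi\|_1$. The last assertion follows from $e^{-\lambda s}\|\psi\|_1^2\le\langle1,T_s1\rangle\le|D|e^{-\lambda s}$. $\Box$

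## 4 Confinement in a good domain

In this section and the next, $t$ is large and $D$ is a good domain with centre $0$. All estimates are uniform in $D$. The letter $K$ denotes a power of $t$ that may change from line to line. Let
$$\mathbb M_D(dx,dX)=\|w_t\|_1^{-1}\,dx\,\mathbb N_x(dX;A_t^D).$$
This is the conditional law of $(x,X)$ under $\overline{\mathbb Q}_t$, given $D_t=D$. Set
$$\mathsf B_j=\overline B(0,r+jh),\qquad\beta=h\sqrt{M_*}=r^{\alpha/2},\qquad\tau=h/\sqrt{M_*}.$$
Then $M_*\tau=h^2/\tau=\beta$ and $\lambda\tau\le1\le\tau$. Lemma 2 gives
$$\|T_s1\|_\infty\le Ke^{-\lambda s}\quad(s\ge0),\qquad\|w_t\|_1\ge K^{-1}e^{-\lambda t}.\tag{17}$$

**Proposition 3.** *We have $\mathbb M_D(\mathcal R_t\not\subset\mathsf B_4)\le e^{-c\beta}$.*

The subtrees are controlled by the following lemma, whose proof is postponed.

**Lemma 3.** *For $y\in\mathsf B_2$ and $s\le t$, we have $\mathbb N_y(\mathcal R_s\subset D,\ \mathcal R_s\not\subset\mathsf B_4)\le Ke^{-c\beta}$.*

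**Proof of Proposition 3:** By (17), the bound $|D|\le K$ and the Palm formula, it suffices to show that for every $x$,
$$\mathrm E_x\big[1/Y';\ \widehat{\mathcal R}_t\subset D,\ \widehat{\mathcal R}_t\not\subset\mathsf B_4\big]\le Ke^{-\lambda t-c\beta},$$
with $Y'$ as in the proof of Lemma 2. We distinguish three cases.

*The spine leaves $\mathsf B_2$ before time $t-1$.* Divide $[0,t-1]$ into at most $t$ intervals with lengths in $[\tau,2\tau]$. Consider one during which $\xi$ visits $\mathsf B_2^c$. If $\xi$ avoids $\mathsf B_1$ on this interval, it collects a factor $e^{-\int V}\le e^{-\beta}$. Otherwise it oscillates by at least $h$, which has probability at most $Ce^{-c\beta}$. We apply the Markov property at both ends of the interval, and bound the remaining two parts of the path by (17). With (16), this case contributes at most $Ke^{-\lambda t-c\beta}$.

*The spine stays in $\mathsf B_2$ until $t-1$, and a subtree born before $t-1$ leaves $\mathsf B_4$ by time $t$.* Condition on the spine and on the event that these subtrees stay in $D$ until time $t$. They then form a Poisson family with restricted intensity. By Lemma 3, one of them leaves $\mathsf B_4$ with probability at most $2tKe^{-c\beta}$. The required bound follows from (16) and (17).

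*The spine stays in $\mathsf B_2$ until $t-1$, and the part of $\widehat X$ born after $t-1$ leaves $\mathsf B_4$ by time $t$.* By the Palm formula at time $1$, this part, weighted by $1/Y'$, contributes the factor
$$\mathbb N_{\xi_{t-1}}(X_1\ne0,\ \mathcal R_1\not\subset\mathsf B_4)\le Ce^{-h^2/4}.$$
We conclude again with (16) and (17). $\Box$

**Proof of Lemma 3:** By (9), an exit from $\mathsf B_4$ before time $2$ has measure at most $Ce^{-h^2/8}$. Suppose that $X$ charges $\mathsf B_4^c$ at a time in $(i+1,i+2]$, where $1\le i<s$ is an integer. Then one of the clusters issued from $X_i$ lives for more than one unit of time and leaves $\mathsf B_4$ within two units. For a cluster rooted at $x$,
$$\mathbb N_x(X_1\ne0,\ \mathcal R_2\not\subset\mathsf B_4)\le\mathbb I_{\{x\notin\mathsf B_3\}}+Ce^{-h^2/8}.$$
By the Markov property at time $i$ and the identity $\mathbb N_y[\langle X_i,1\rangle]=1$, it is therefore enough to bound $\mathbb N_y[X_i(\mathsf B_3^c);\mathcal R_i\subset D]$.

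By (10), $2u_v\ge(V\wedge1)-(1\wedge2/v)$. The Palm formula then gives
$$\mathbb N_y[X_i(\mathsf B_3^c);\mathcal R_i\subset D]\le K\,\mathrm E_y\Big[e^{-\int_0^i(V\wedge1)(\xi_v)dv};\ \xi_i\notin\mathsf B_3\Big].$$
On this event, $\xi$ hits the sphere of radius $r+\frac52h$. It then exits the ball of radius $h/2$ around the hitting point, where $V\wedge1\ge M_*$. This exit either takes more than time $\tau$, which gives a factor $e^{-\beta}$, or takes less, which has probability at most $Ce^{-c\beta}$. Summing over $i$ completes the proof. $\Box$

## 5 Convergence of the rescaled process in a good domain

Fix $T>0$. Let $\mathbb M^*$ be the law of the ancestor's position and of $(X_s)_{s\le T}$ defined by
$$\mathbb M^*[G]=e^{\Lambda_dT}\int dx\ \mathbb N_x\big[G\,\langle X_T,\Psi\rangle;\ \mathcal R\subset\mathbb B\big].$$
In the Palm formula, requiring all subtrees to stay in $\mathbb B$ restricts their intensity and weights the spine by $\exp(-\int_0^TU(\xi_s)ds)$. Combined with $e^{\Lambda_dT}\Psi(\xi_T)$, this weight gives the $\Psi$-transform of the spine. Thus $\mathbb M^*$ is a probability measure. It is the law of $-Z$ and of $(X_s^*)_{s\le T}$ translated by $-Z$.

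**Proposition 4.** *Under $\mathbb M_D$, the law of $\big(x/r,(X_s^{(r)})_{s\le T}\big)$ converges to $\mathbb M^*$ in total variation as $t\to\infty$, uniformly over good domains with centre $0$.*

The key step is the following description of $w$, where $\Psi_r=r^{-d}\Psi(\cdot/r)$.

**Lemma 4.** *Uniformly over good domains with centre $0$,*
$$\Big\|\frac{w_{t-Tr^2}}{\|w_t\|_1}-e^{\Lambda_dT}\Psi_r\Big\|_1\longrightarrow0.$$

**Proof of Proposition 4:** Let $0\le G\le1$ be a measurable function of $\big(x/r,(X_s^{(r)})_{s\le T}\big)$, and put $s=Tr^2$. On the event $A_t^D\cap\{\mathcal R_t\subset\mathsf B_4\}$, one of the clusters issued from $X_s$ belongs to $A^D_{t-s}$, and all the others stay in $\mathsf B_4$ for a time $t-s$. The Markov property and Mecke's formula for the Poisson family of clusters give
$$\mathbb N_x[G;A_t^D,\ \mathcal R_t\subset\mathsf B_4]\le\mathbb N_x\big[G\,\langle X_s,w_{t-s}\rangle;\ \mathcal R_t\subset\mathsf B_4\big].$$

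For every $f$, we have $\int dx\,\mathbb N_x[\langle X_s,|f|\rangle]=\|f\|_1$. Proposition 3, Lemma 4 and scaling therefore give
$$\mathbb M_D[G]\le e^{\Lambda_dT}\int dx\ \mathbb N_x\big[G\,\langle X_T,\Psi\rangle;\ \mathcal R_{t/r^2}\subset\overline B(0,1+4h/r)\big]+o(1).$$
As $t\to\infty$, we have $t/r^2\to\infty$ and $h/r\to0$, so the limsup of the events on the right is contained in $\{\mathcal R\subset\overline{\mathbb B}\}$. For a.e. $x$, this event differs from $\{\mathcal R\subset\mathbb B\}$ by an $\mathbb N_x$-null set, by the scaling relation in (3) and the continuity of $U$.

Dominated convergence gives $\mathbb M_D[G]\le\mathbb M^*[G]+o(1)$, uniformly in $G$ and $D$. Applying this to $1-G$ gives the reverse inequality. $\Box$

**Proof of Lemma 4:** It suffices to argue along an arbitrary sequence of good domains with $t\to\infty$.

We first study the spectrum. Let $B'=B(0,r+2h)$. On $\partial\mathsf B_1$ we have $V_{B'}\le Ch^{-2}\le M_*\le V$. The maximum principle in $D\cap B(0,r+h)$ thus gives $V\ge V_{B'}$ on $\mathsf B_1$. Consequently the rescaled potential $r^2V(r\,\cdot)$ has liminf at least $U$ in $\mathbb B$, and tends to infinity uniformly outside any larger concentric ball.

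Consider a sequence of functions of unit $L^2$ norm with bounded energy for the rescaled operator. By Rellich's theorem and Fatou's lemma, a subsequence converges in $L^2(\mathbb R^d)$ to an element of $H^1_0(\mathbb B)$, whose energy for $-\frac12\Delta+U$ is at most the liminf of the energies. We apply this to the first two eigenfunctions. The eigenvalue $\Lambda_d$ is simple, and $\limsup r^2\lambda\le\Lambda_d$ by Definition 1. Writing $\lambda'$ for the second eigenvalue in $D$, we obtain
$$r^2\lambda\to\Lambda_d,\qquad\lambda'-\lambda\ge cr^{-2},\qquad r^{d/2}\psi(r\,\cdot)\to\Psi/\|\Psi\|_2\ \text{ in }L^2.\tag{18}$$

Next, let $s\in\{t-Tr^2,t\}$ and $s'=s-t/2$. We use (11) at time $s$ and split the spine at time $s'$. The mass $\langle\widehat X_s,1\rangle$ is at least that of the subtrees born after $s'$, with equality if no earlier subtree is alive at time $s$. Hence
$$\mathrm E_x\Big[e^{-2\int_0^{s'}(u_{s-v}+w_{s-v})(\xi_v)dv}\,w_{t/2}(\xi_{s'})\Big]\le w_s(x)\le\mathrm E_x\Big[e^{-2\int_0^{s'}u_{s-v}(\xi_v)dv}\,w_{t/2}(\xi_{s'})\Big],$$
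where both expectations are restricted to $\xi[0,s']\subset D$. By (10), both potentials differ from $V$ by at most $2\|w_{t/2}\|_\infty$. Lemma 2 and (18) show that this is at most $Ke^{-cr^d}=o(1/t)$. Therefore, uniformly on $D$,
$$w_s=(1+o(1))\,T_{s'}w_{t/2}.$$

By Lemma 2 again, $\|w_{t/2}\|_2\le Ke^{-\lambda t/2}$, $\langle w_{t/2},\psi\rangle\ge K^{-1}e^{-\lambda t/2}$ and $\|\psi\|_1\ge c$. By the gap in (18), the part of $T_{s'}w_{t/2}$ orthogonal to $\psi$ has $L^1$ norm at most $Ke^{-cr^d}$ times that of the part proportional to $\psi$. It follows that
$$\Big\|\frac{w_s}{\|w_t\|_1}-e^{\lambda(t-s)}\frac{\psi}{\|\psi\|_1}\Big\|_1\longrightarrow0.$$

Finally, take $s=t$. Under $\mathbb M_D$ the ancestor has density $w_t/\|w_t\|_1$ and belongs to $\mathcal R_t$. By Proposition 3, the integral of $\psi/\|\psi\|_1$ outside $\mathsf B_4$ therefore tends to $0$. Inside $\mathsf B_4$, the $L^2$ convergence in (18) implies $L^1$ convergence after rescaling. Thus $\|\psi/\|\psi\|_1-\Psi_r\|_1\to0$. Taking $s=t-Tr^2$ completes the proof. $\Box$

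## 6 Proof of Theorems 1 and 2 and of Corollary 1

**Proof of Theorem 1:** Part (i) is contained in Proposition 2.

For (ii), we first bound the volume of the sausage from below. Write $z_t(\nu)$ to display the intensity, and let $f_t(\nu)=\min_\rho F(\rho)$. Then $f_t'(\nu)=\omega_dr^d$, and $f_t''=O(r^d)$ near $\nu$. Put $\eta=r^{-1/4}$ and $v=\omega_dr^d-r^{d-1/5}$. Markov's inequality and the uniform version of (i) give
$$\mathbb Q_t(|S_t|\le v)\le e^{\eta v}\,\frac{z_t(\nu+\eta)}{z_t(\nu)}\le\exp\big(-\eta\,r^{d-1/5}+C\eta^2r^d+Cr^{d-1/2}\big)\le\exp\big(-\tfrac12r^{d-9/20}\big).$$
By (12), the same bound holds under $\overline{\mathbb Q}_t$, up to a factor $2$.

Combine this with Propositions 2 and 3. With $\overline{\mathbb Q}_t$-probability at least $1-\exp(-cr^{\alpha/2})$, the domain $D_t$ is good with some centre $x_0$, and
$$\mathcal R_t\subset\overline B(x_0,r+4h),\qquad|S_t|\ge\omega_dr^d-r^{d-1/5}.\tag{19}$$
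These two properties imply $|B(x_0,r)\setminus S_t|\le Cr^{d-\alpha/2}$. The event in (ii) is translation invariant, so (12) proves (ii) for any $\chi<\alpha/(2d+4)$.

For (iii), note that by (12) the law of $X$ translated by $-x$ under $\overline{\mathbb Q}_t$ is within $O(1/t)$ of $\mathbb Q_t$ in total variation. On the event (19), the Hausdorff distance between $r^{-1}(\mathcal R_t-x)$ and $\overline B((x_0-x)/r,1)$ tends to $0$. Condition on a good environment, and apply Proposition 4 after translating by $-x_0$. The pair formed by $(x_0-x)/r$ and the translated, rescaled process on $[0,T]$ converges in total variation to $(Z,(X_s^*)_{s\le T})$. The convergence is uniform in the environment and holds for every $T$, which proves (iii). $\Box$

**Proof of Theorem 2:** Let $\rho_t=(d\log t/(\nu\omega_d))^{1/d}$ and $D=(-t,t)^d\setminus\Gamma$. Fix a small $\eta>0$.

*Upper bound.* By (9) and Lemma 2,
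$$\mathbb N_0(A_t)\le Ct^{2+d/2}e^{-(t-2)\Lambda(D)}+Ce^{-t/4}.$$
Put $L=\rho_t^2$. Choose smooth functions $\chi_j$, $j\in\mathbb Z^d$, supported in $Lj+(-L,L)^d$, with $\sum\chi_j^2=1$ and $\sum|\nabla\chi_j|^2\le CL^{-2}$. Let $D^j=(Lj+(-2L,2L)^d)\setminus\Gamma$. By (3), $V_{D^j}\le V_D+CL^{-2}$ on the support of $\chi_j$. The localization identity
$$\sum_j|\nabla(\chi_jf)|^2=|\nabla f|^2+f^2\sum_j|\nabla\chi_j|^2\tag{20}$$
then gives $\Lambda(D)\ge\min_j\Lambda(D^j)-CL^{-2}$. The minimum runs over at most $Ct^d$ indices.

Apply (14) to each of the corresponding cubes, with $\ell^d=\rho_t^{2/3}$. Here $\log N=O(\log\rho_t)=o(\ell^d)$. With probability at least $1-t^{-c\eta}$, all the resulting sets $\Omega$ have volume at most $\omega_d((1+\eta)\rho_t)^d$. Proposition 1, applied to supersets of this volume, gives
$$\Lambda(D)\ge\frac{\Lambda_d-o(1)}{(1+\eta)^2\rho_t^2}.$$
By the Borel–Cantelli lemma along $t=2^n$ and the monotonicity of $\Lambda(D)$ in $t$, this holds a.s. for all large $t$.

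*Lower bound.* Choose $b>2a$ with $e^{-\nu b^d}>p_c$. Call $y\in b\mathbb Z^d$ open if the cube of side $b$ centred at $y$ contains no point of $\mathcal P$. This is a supercritical site percolation. A segment joining neighbouring open sites stays at distance at least $b/2-a$ from $\Gamma$. We use three known facts.

- The cluster of a given site is finite with diameter at least $n$ with probability at most $Ce^{-cn}$ [Gr, Chapter 8].
- Almost surely, the graph distance from a fixed site of the infinite cluster to any other of its sites $y$ is at most $C|y|$ when $|y|$ is large ([AP]; see also [DRS]).
- The set $\Gamma^c$ has a.s. at most one unbounded component [MR]. For $a=0$ it is connected.

Let $E_y$ be the event that $B(y,(1-\eta)\rho_t+a)$ contains no point of $\mathcal P$ and that an open path joins $y$ to distance $(\log t)^2$. By the Harris–FKG inequality, $\mathbf P(E_y)\ge t^{-d(1-\eta)}$ for large $t$. These events are independent for sites at mutual distances at least $3(\log t)^2$. Hence, with probability at least $1-\exp(-t^{c\eta})$, one of them occurs with $|y|\le t^{1-\eta/2}$.

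By the Borel–Cantelli lemma and the first fact, a.s. for all large $t=2^n$, there is such a site $y$ and it belongs to the infinite cluster. For intermediate $t$ we use the site found at the preceding power of $2$. Thus, for all large $t$, there is a site $y$ of the infinite cluster with $|y|\le t^{1-\eta/2}$ and $B(y,(1-2\eta)\rho_t)\subset D$.

Suppose now that $0$ lies in the unbounded component of $\Gamma^c$. By the last two facts, $0$ is joined to $y$ by a path of length at most $C's$, where $s=t^{1-\eta/2}$, which stays at distance at least $\delta$ from $\Gamma$. Here $C'$ and $\delta>0$ depend on the environment but not on $t$.

Brownian motion follows this path to within $\delta/2$ during $[0,s]$ with probability at least $e^{-C''s}$. Meanwhile $V_D\le C\delta^{-2}$, by (3). Afterwards we keep it in the ball $B(y,(1-2\eta)\rho_t)$, where $V_D$ is at most the potential of that ball. The ground state $\Psi$ is bounded above, and bounded below near $0$. Therefore
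$$T_t1(0)\ge c\exp\Big(-(C''+C\delta^{-2})s-\frac{\Lambda_d\,t}{(1-2\eta)^2\rho_t^2}\Big).$$
Lemma 2 gives $\mathbb N_0(A_t)\ge(2t)^{-1}T_t1(0)$, and $s=o(t/\rho_t^2)$. Letting $\eta\to0$ in both bounds proves the theorem. $\Box$

**Proof of Corollary 1:** On $A_t$, at least one cluster survives until $t$ and avoids $\Gamma$. Hence $\mathbf E[\mathbb P_\mu(A_t)]\le\langle\mu,1\rangle z_t$.

Conversely, require one cluster to survive until $t>1$, and all the others to die by time $1$ while staying within distance $1$ of their roots. The latter event has a fixed positive probability, and it adds at most $|\operatorname{supp}\mu+\overline B(0,1+a)|$ to the volume of the sausage. Mecke's formula gives $\mathbf E[\mathbb P_\mu(A_t)]\ge c_\mu z_t$.

For the quenched statement, the Poisson decomposition gives
$$\mathbb P_{\delta_0}(A_t)=e^{-\mathbb N_0(\mathcal R_t\cap\Gamma\ne\emptyset)}\big(1-e^{-\mathbb N_0(A_t)}\big).$$
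By (3), the first factor is bounded below uniformly in $t$ when $0\notin\Gamma$. $\Box$

## A Appendix: Proof of (8)

Let $L\ge1$ be a large constant. Choose smooth functions with $\chi_1^2+\chi_2^2=1$, such that $\chi_1=1$ on $\mathbb B$, $\chi_1=0$ outside $B(0,1+L\eta)$, and
$$e:=\tfrac12\big(|\nabla\chi_1|^2+|\nabla\chi_2|^2\big)\le C(L\eta)^{-2}\le\eta^{-2}.$$
Outside $\mathbb B$ we have $W=U(1-\eta)\ge6\eta^{-2}$, and so $W-e\ge5\eta^{-2}$.

Let $B'=B(0,1+2L\eta)$. By (3), $V_{B'}\le C(L\eta)^{-2}\le5\eta^{-2}$ on $B(0,1+L\eta)$ if $L$ is large enough. On $\mathbb B$ we have $e=0$, and for $\eta\le\frac12$,
$$W(x)=U((1-\eta)x)\ge U\big(x/(1+2L\eta)\big)\ge V_{B'}(x).$$
Thus $W-e\ge V_{B'}$ on the support of $\chi_1$. The identity (20) now gives
$$\int\tfrac12|\nabla f|^2+Wf^2=\sum_{i=1}^2\int\tfrac12|\nabla(\chi_if)|^2+(W-e)(\chi_if)^2\ge\frac{\Lambda_d\|\chi_1f\|_2^2}{(1+2L\eta)^2}+\frac{5\|\chi_2f\|_2^2}{\eta^2}.$$
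For small $\eta$, the right-hand side is at least $(\Lambda_d-C\eta)\|f\|_2^2$. $\Box$
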